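\documentclass[11pt, a4paper, reqno]{amsart}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\T{\mathbb{T}}
\def\AdS{\operatorname{AdS}}
\def\SU{\operatorname{SU}}
\def\GL{\operatorname{GL}}
\def\PSL{\operatorname{PSL}}
\def\SOL{\operatorname{Sol}}
\def\Mat{\operatorname{M}}
\def\Nrd{\operatorname{Nrd}}
\def\Nm{\operatorname{N}}
\def\Tr{\operatorname{Tr}}

\begin{document}

\title{\textbf{On compact spacetimes whose closed geodesics are all timelike}}
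\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact Lorentz manifolds which have closed geodesics, all of them timelike. This answers a question left open by Allout and Chaib. In every dimension $4k+1\geq 5$, the examples can be taken geodesically complete and of constant curvature. We show that a standard arithmetic anti-de Sitter manifold has no closed spacelike geodesic exactly when it is defined by a division algebra of odd degree. Finally, without requiring completeness, we prescribe the number of closed geodesics of each causal type in every dimension $\geq 3$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A compact Riemannian manifold always has a closed geodesic. On a compact Lorentz manifold, geodesics come in three causal types, and each type may or may not have a closed representative. The examples of \cite{ABZ} have no closed geodesic at all. Two kinds of examples where exactly one type occurs were given by Allout and Chaib \cite[Theorems 1.3 and 1.4]{AC}, both geodesically complete:

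$\bullet$ Compact quotients of $\SOL$ whose closed geodesics are all spacelike.

$\bullet$ A flat Heisenberg manifold whose closed geodesics are all lightlike.

They point out that they know no example whose closed geodesics are all timelike \cite[\S 1.2.4]{AC}. There are several criteria which produce a closed timelike geodesic, so the difficulty is to exclude the other ones. For instance, a circle bundle with a timelike Killing field along the fibers has a Riemannian base, and one expects the closed geodesics of this base to give rise to closed spacelike geodesics.

We answer the question by two independent constructions. The first one is arithmetic, and shows that this expectation fails even in constant curvature. The second one is elementary, works in any dimension $\geq 3$, and gives exact control of the set of closed geodesics.

Throughout, manifolds are connected and without boundary. A geodesic is \textit{closed} if it is non-constant and periodic, as in \cite{ABZ, AC}, and closed geodesics are counted by their images. A metric of signature $(p,q)$ has $q$ negative squares, and timelike vectors have negative square.

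\subsection{Results on anti-de Sitter manifolds}

\begin{theorem}\label{main}
For every $k\geq 1$, there is a compact, geodesically complete Lorentz manifold of dimension $4k+1$ and constant curvature $-1$ on which
\begin{enumerate}
\item every timelike geodesic is closed,
\item no spacelike geodesic and no lightlike geodesic is closed.
\end{enumerate}
\end{theorem}

These manifolds carry a unit timelike Killing field. In particular, their geodesic flow preserves the energy of a Riemannian metric.

\subsubsection{Standard quotients}
Let $\langle\, ,\rangle$ be a Hermitian form of signature $(d-1,1)$ on $\C^d$. The hypersurface
$$\AdS_{2d-1}=\{z\in\C^d,\ \langle z,z\rangle=-1\},$$
with the metric induced by $\operatorname{Re}\langle\, ,\rangle$, is the anti-de Sitter space. The group $\SU(d-1,1)$ acts on it transitively with compact isotropy. So any torsion-free cocompact lattice $\Gamma\subset\SU(d-1,1)$ gives a compact Lorentz manifold
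$$M_\Gamma=\Gamma\backslash\AdS_{2d-1},$$
a construction due to Kulkarni \cite{Kul}. For $d\geq 3$, every arithmetic lattice of $\SU(d-1,1)$ is attached to a central simple algebra $A$ of degree $d$ with an involution $\tau$ (see Definition \ref{admissible}). We determine which of them give examples.

\begin{theorem}\label{arithmetic}
Let $d\geq 3$, and let $\Gamma\subset\SU(d-1,1)$ be a torsion-free cocompact arithmetic lattice attached to $(A,\tau)$.
\begin{itemize}
\item[$\bullet$] If $d$ is odd and $A$ is a division algebra, then the closed geodesics of $M_\Gamma$ are exactly its timelike geodesics.
\item[$\bullet$] In all other cases, $M_\Gamma$ has a closed spacelike geodesic.
\end{itemize}
\end{theorem}

\subsubsection{Low dimensions}
The Gauss--Bonnet formula rules out compact anti-de Sitter manifolds of even dimension. By the next statement, $5$ is therefore the least dimension in which a manifold as in Theorem \ref{main} can exist.

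\begin{proposition}\label{three}
Every compact Lorentz $3$-manifold of constant curvature $-1$ has a closed spacelike geodesic.
\end{proposition}

\subsection{Prescribing the closed geodesics}
When completeness is not required, there is no restriction on the number of closed geodesics of each type.

\begin{theorem}\label{prescribe}
Let $p,q\geq 1$ with $p+q\geq 3$. There is a torus bundle over the circle $M$ with the following property. For all non-negative integers $N_-,N_0,N_+$, not all zero, $M$ carries a real analytic metric of signature $(p,q)$ with exactly $N_-$ timelike, $N_0$ lightlike and $N_+$ spacelike closed geodesics.

In particular, in every dimension $\geq 3$ there is a compact Lorentz manifold with a single closed geodesic, and this geodesic is timelike.
\end{theorem}

\begin{remark}
Theorem \ref{prescribe} does not provide complete metrics, and it does not count the incomplete lightlike geodesics which return to their initial point with a rescaled velocity (see Remark \ref{incomplete}). Such loops cannot occur in Theorem \ref{main}. We do not know whether complete Lorentz examples with only timelike closed geodesics exist in the dimensions $n\geq 3$ with $n\not\equiv 1 \pmod 4$.
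\end{remark}

\subsection{Literature}
Closed timelike geodesics were obtained under causal and homotopical assumptions by Tipler \cite{Tip} and Galloway \cite{Gal1}, and in the presence of a Killing field which is timelike somewhere by Flores, Javaloyes and Piccione \cite{FJP}. Compact surfaces are studied in \cite{Gal2, Suh}, and \cite{Gal2} also contains a $3$-torus without closed causal geodesics. Allout \cite{All} proved that compact locally symmetric Lorentz manifolds have closed geodesics. The fact that timelike geodesics of compact anti-de Sitter manifolds are closed is known, see \cite[\S 1.1.1]{AC}. So the new part of Theorem \ref{main} is (2).

The lattices we use are classical, and it is well known that division algebras leave little room for special subgroups. For example, the ball quotients they define for $d=3$ contain no totally geodesic complex curve, see \cite{MT}. Lemma \ref{reciprocal} below is an instance of the same phenomenon. Arithmetic was already used in \cite{ABZ, AC}, for solvable groups, to keep a lattice away from the holonomies of periodic geodesics. The second half of Theorem \ref{arithmetic} relies on a local-global principle of Prasad and Rapinchuk \cite{PR}. In the proof of Theorem \ref{prescribe}, we borrow from \cite{ABZ} the idea of excluding closed geodesics by monotone components of the velocity. We then deform the metric so that the monotonicity stops being strict precisely along prescribed curves.

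\subsection{Organization of the article}
In Sect. \ref{axes}, we translate the existence of closed geodesics on $M_\Gamma$ into a condition on eigenvalues, and prove Proposition \ref{three}. Sect. \ref{division} treats division algebras of odd degree, which gives Theorem \ref{main} and the first half of Theorem \ref{arithmetic}. The second half is proven in Sect. \ref{others}. Sect. \ref{suspension} contains the proof of Theorem \ref{prescribe}, and can be read independently of the rest.

\section{Axes in the anti-de Sitter space.}\label{axes}

Every element of a torsion-free cocompact lattice of $\SU(d-1,1)$, other than the identity, translates a geodesic of the complex hyperbolic space. In $\AdS_{2d-1}$, which is a circle bundle over this space, the argument of the dominant eigenvalue is an obstruction to having an axis.

\subsection{The eigenvalue criterion}

\begin{proposition}\label{criterion}
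Let $\Gamma\subset\SU(d-1,1)$ be a torsion-free cocompact lattice.
\begin{enumerate}
\item $M_\Gamma$ is geodesically complete, and all its timelike geodesics are closed.
\item If $M_\Gamma$ has a closed lightlike geodesic, then some $\gamma\in\Gamma\setminus\{1\}$ has the eigenvalue $1$.
\item $M_\Gamma$ has a closed spacelike geodesic if and only if some $\gamma\in\Gamma$ has a real eigenvalue $\mu>1$. In this case, $\mu^{-1}$ is also an eigenvalue of $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $z\in\AdS_{2d-1}$, and let $w\neq 0$ be a tangent vector at $z$. According as $\langle w,w\rangle$ equals $-1$, $0$ or $1$, the geodesic with these initial data is
$$c(s)=z\cos s+w\sin s,\qquad c(s)=z+sw,\qquad c(s)=z\cosh s+w\sinh s.$$
This proves (1). The projection of $c$ to $M_\Gamma$ is closed if and only if there are $\gamma\in\Gamma$ and $s_0>0$ such that $\gamma c(s)=c(s+s_0)$ for all $s$. In the lightlike case, this gives $\gamma w=w$ and $\gamma z=z+s_0w$, whence (2). In the spacelike case, it gives $\gamma(z\pm w)=e^{\pm s_0}(z\pm w)$.

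Conversely, let $\mu>1$ be an eigenvalue of $\gamma\in\Gamma$. The spectrum of an element of $\SU(d-1,1)$ is stable under $\nu\mapsto 1/\bar\nu$, so $\mu^{-1}$ is an eigenvalue too. Let $z_\pm$ be eigenvectors for $\mu^{\pm1}$. They are isotropic and independent. The form has Witt index one, so they are not orthogonal, and we can rescale them to get $\langle z_+,z_-\rangle=-\frac12$. Then $c(s)=e^sz_++e^{-s}z_-$ is a unit spacelike geodesic, and $\gamma c(s)=c(s+\log\mu)$.
\end{proof}

The vector field $Z(z)=iz$ descends to a unit timelike Killing field of $M_\Gamma$. If $g$ denotes the Lorentz metric, then $g+2g(Z,\cdot)^2$ is a Riemannian metric whose energy is constant along the geodesics of $g$.

\subsection{Dimension three, proof of Proposition \ref{three}}
Having a closed spacelike geodesic passes to finite covers and to finite quotients. By \cite{Kli} and \cite{KR}, we may therefore assume that the manifold is the quotient of $\PSL(2,\R)$, with a multiple of its Killing metric, by the fundamental group $\Pi$ of a closed surface of genus $\geq 2$ acting through
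$$x\mapsto j(\gamma)\,x\,\rho(\gamma)^{-1}.$$
Here $j,\rho:\Pi\to\PSL(2,\R)$ are representations, and $j$ is discrete and faithful.

A subgroup of $\PSL(2,\R)$ without hyperbolic elements is elementary, hence solvable. So either $\rho$ takes a hyperbolic value, or it is not injective. In both cases, there is $\gamma\neq 1$ such that
$$j(\gamma)=x_1e^{s_1Y}x_1^{-1},\qquad \rho(\gamma)=x_2e^{-s_2Y}x_2^{-1},\qquad s_1>0,\quad s_2\geq 0,$$
where $Y=\operatorname{diag}(1,-1)$ and $x_1,x_2\in\PSL(2,\R)$. This element translates the spacelike geodesic $s\mapsto x_1e^{sY}x_2^{-1}$ by $s_1+s_2>0$. \qed

\section{Division algebras, proof of Theorem \ref{main}.}\label{division}

\subsection{Arithmetic lattices}

\begin{definition}\label{admissible}
Let $K$ be a totally real number field and $L$ a totally imaginary quadratic extension of $K$. Let $A$ be a central simple $L$-algebra of degree $d\geq 2$, that is, of dimension $d^2$, and let $\tau$ be an involution of $A$ inducing the non-trivial automorphism of $L/K$. At each real place $v$ of $K$, we have $A\otimes_KK_v\cong\Mat_d(\C)$, and $\tau$ is the adjunction with respect to a Hermitian form. The pair $(A,\tau)$ is \textit{admissible} if this form can be taken of signature $(d-1,1)$ at one real place $v_0$, and positive definite at the others.

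Given an order $\mathcal O\subset A$, the place $v_0$ embeds the group
$$\Gamma_{\mathcal O}=\{y\in\mathcal O,\ \tau(y)y=1,\ \Nrd(y)=1\}$$
in $\SU(d-1,1)$, where $\Nrd$ is the reduced norm. A lattice is \textit{attached to} $(A,\tau)$ if it is commensurable with a conjugate of $\Gamma_{\mathcal O}$.
\end{definition}

We use the following classical results, see \cite[Chapters 2 and 4]{PlR}. The group $\Gamma_{\mathcal O}$ is a lattice (Borel--Harish-Chandra). It is cocompact if the group $\{y\in A,\ \tau(y)y=1,\ \Nrd(y)=1\}$ has no non-trivial unipotent element (Godement's criterion), and in particular if $A$ is a division algebra. It has a torsion-free subgroup of finite index. For $d\geq 3$, every arithmetic lattice of $\SU(d-1,1)$ is attached to an admissible pair.

\subsection{Odd degree}
By the eigenvalues of an element of $A$, we mean those of its image in $\Mat_d(\C)$ at the place $v_0$.

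\begin{lemma}\label{reciprocal}
Assume that $A$ is a division algebra of odd degree. Let $y\in A$ and $\mu\in\C^*$. If $\mu$ and $\mu^{-1}$ are both eigenvalues of $y$, then $y=\pm1$.
\end{lemma}

\begin{proof}
The ring $L[y]$ is a subfield of $A$, so its degree $r$ over $L$ divides $d$, and is odd. The minimal polynomial $P\in L[X]$ of $y$ is irreducible of degree $r$, and vanishes at $\mu$ and $\mu^{-1}$. The polynomial $X^rP(1/X)\in L[X]$ has degree $r$ and vanishes at $\mu$, so it is proportional to $P$. Thus $\nu\mapsto\nu^{-1}$ is an involution of the set of the $r$ distinct roots of $P$. Since $r$ is odd, it fixes a root, which must be $\pm1$. By irreducibility, $P=X\mp1$.
\end{proof}

\textit{Proof of the first part of Theorem \ref{arithmetic}.} The conclusion is not affected by passing to a finite cover or to a finite quotient, so we may assume $\Gamma\subset\Gamma_{\mathcal O}$. By Lemma \ref{reciprocal}, no element of $\Gamma$ has eigenvalues $\mu^{\pm1}$ with $\mu>1$. The same lemma, with $\mu=1$, shows that only the identity has the eigenvalue $1$. We conclude by Proposition \ref{criterion}. \qed

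\subsection{Existence}
To obtain Theorem \ref{main}, it remains to find an admissible division algebra of degree $d=2k+1$, since then $2d-1=4k+1$. We recall the usual construction by cyclic algebras, with $K=\Q$ and $L=\Q(i)$.

By Dirichlet's theorem, there are a prime $\ell\equiv 1\pmod d$, and a prime $\ell'\equiv 1\pmod 4$ whose class generates $(\Z/\ell\Z)^*$. Let $C$ be the subfield of degree $d$ of $\Q(e^{2\pi i/\ell})$. It is cyclic over $\Q$, it is totally real because $d$ is odd, and $\ell'$ is inert in it. The extension $C(i)/L$ is cyclic of degree $d$. Let $\sigma$ be a generator of its Galois group. It commutes with complex conjugation.

Write $\ell'=\varpi\bar\varpi$ in $\Z[i]$, and put $\alpha=\varpi/\bar\varpi$. On $\C^d$, with basis $e_0,\dots,e_{d-1}$, consider the matrices
$$\Delta(x)e_j=\sigma^j(x)e_j\quad (x\in C(i)),\qquad Ue_j=e_{j-1}\quad(j\geq1),\qquad Ue_0=\alpha e_{d-1}.$$
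We have $U\Delta(x)U^{-1}=\Delta(\sigma x)$ and $U^d=\alpha$. Therefore
$$A=\Big\{\sum_{j=0}^{d-1}\Delta(x_j)U^j,\ x_j\in C(i)\Big\}$$
is the cyclic algebra $(C(i)/L,\sigma,\alpha)$, and $A\otimes_\Q\R=\Mat_d(\C)$.

The prime $\varpi$ is inert in $C(i)$, so every norm from $C(i)$ to $L$ has $\varpi$-adic valuation divisible by $d$. Since $\alpha^j$ has valuation $j$, it is not a norm for $0<j<d$. By Wedderburn's criterion for cyclic algebras, $A$ is a division algebra.

Since $\Delta(x)^*=\Delta(\bar x)$ and $U^*=U^{-1}$, the algebra $A$ is stable under the conjugate transpose. Choose $b\in C$ with exactly one negative conjugate, which is possible because $C$ is dense in $C\otimes_\Q\R=\R^d$. The Hermitian form with matrix $\Delta(b)$ has signature $(d-1,1)$. Its adjunction $\tau(y)=\Delta(b)^{-1}y^*\Delta(b)$ preserves $A$ and induces complex conjugation on $L$. So $(A,\tau)$ is admissible, and any torsion-free subgroup $\Gamma$ of finite index in $\Gamma_{\mathcal O}$ gives a manifold $M_\Gamma$ as in Theorem \ref{main}. \qed

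\section{The other arithmetic lattices, end of the proof of Theorem \ref{arithmetic}.}\label{others}

Let us call $y\in A$ \textit{axial} if it is integral over $\Z$, satisfies $\tau(y)y=1$ and $\Nrd(y)=1$, and has a real eigenvalue $>1$.

\begin{fact}\label{power}
If $A$ contains an axial element, then $M_\Gamma$ has a closed spacelike geodesic for every torsion-free cocompact lattice $\Gamma$ attached to $(A,\tau)$.
\end{fact}

\begin{proof}
An axial element $y$ is a unit of the ring $\Z[y]$, which is a finitely generated abelian group. Choose an integer $N\geq 1$ with $N\Z[y]\subset\mathcal O$. Some positive power of $y$ is congruent to $1$ modulo $N\Z[y]$, and so belongs to $\Gamma_{\mathcal O}$. A further power is conjugate to an element of $\Gamma$, and Proposition \ref{criterion} applies.
\end{proof}

We will find axial elements in a well-chosen maximal subfield, by means of the following result.

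\begin{theorem}[{\cite[Theorem 4.1]{PR}}]\label{hasse}
Let $L/K$ be a quadratic extension of number fields, and $A$ a central simple $L$-algebra of degree $d$ with an involution $\tau$ inducing the non-trivial automorphism of $L/K$. Let $E/L$ be a field extension of degree $d$, with an involutive automorphism $\sigma$ such that $\sigma|_L=\tau|_L$. If $(E\otimes_KK_v,\sigma)$ embeds in $(A\otimes_KK_v,\tau)$ over $L\otimes_KK_v$ for every place $v$ of $K$, then $(E,\sigma)$ embeds in $(A,\tau)$ over $L$.
\end{theorem}

\subsection{The case of even degree}

\begin{lemma}\label{even}
An admissible pair $(A,\tau)$ of even degree $d=2r\geq 2$ contains an axial element.
\end{lemma}

\begin{proof}
For a $K$-algebra $B$, we write $B_v=B\otimes_KK_v$. We use the standard local theory, for which we refer to \cite[Chapter 10]{Sch} and \cite{PlR}. If a finite place $v$ does not split in $L$, then $A_v\cong\Mat_d(L_v)$, and $\tau$ is the adjunction of a Hermitian form $h_v$. Hermitian forms of dimension $d$ over $L_v$ are classified by their determinant in the group $K_v^*/\Nm(L_v^*)$, which has order two. The unitary group of $(A,\tau)$ is quasi-split at almost all places. Since $d$ is even, this means that $h_v$ is hyperbolic for almost all such $v$.

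\smallskip
\textit{Choice of the field.} Fix two non-empty finite sets $S_1,S_2$ of finite places of $K$ as follows. The places of $S_1$ split in $L$, and include all those above which $A$ is ramified. The places of $S_2$ do not split in $L$, and include all those where $h_v$ is not hyperbolic.

By weak approximation and Krasner's lemma, there is a totally real extension $F/K$ of degree $r$ such that $F_v$ is a field for $v\in S_1$, and $F_v\cong K_v^r$ for $v\in S_2$. Let $w_0$ be a place of $F$ above $v_0$. By weak approximation again, there is $\delta\in F^*$ which is
\begin{itemize}
\item[$\circ$] a non-square in $F_v$ for $v\in S_1$, and a square in $F_v$ for $v\in S_2$,
\item[$\circ$] negative at $w_0$, and positive at all the other real places of $F$.
\end{itemize}
Put $E_0=F(\sqrt\delta)$ and $E=E_0\otimes_KL$, and let $\sigma$ be the non-trivial automorphism of $E$ over $E_0$. A place of $S_2$ splits completely in $E_0$ and does not split in $L$. Thus $L$ does not embed in $E_0$ over $K$, and $E$ is a field.

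\smallskip
\textit{Local embeddings.} Suppose that $v$ splits in $L$. Then $A_v=B\times B^{\mathrm{op}}$ and $E_v=E_{0,v}\times E_{0,v}$, where $B$ is central simple of degree $d$ over $K_v$, and both involutions exchange the factors. We only need an embedding of $E_{0,v}$ in $B$. If $v\notin S_1$, it exists because $B$ is a matrix algebra. If $v\in S_1$, it exists because $E_{0,v}$ is a field extension of degree $d$ of the local field $K_v$.

Suppose that $v$ does not split in $L$. For $c\in E_{0,v}^*$, consider on $E_v\cong L_v^d$ the Hermitian form
$$h^c(x,y)=\Tr_{E_v/L_v}(c\,x\,\sigma(y)).$$
The multiplications by $y$ and by $\sigma(y)$ are adjoint for $h^c$. So it is enough to find $c$ such that $h^c$ is isometric to a form $h_v$ whose adjunction is $\tau$.

$\bullet$ Let $v$ be real. Each real factor of $E_{0,v}$ contributes to $h^c$ one square, whose sign we can choose, and each complex factor contributes a hyperbolic plane. There is one complex factor if $v=v_0$, and none otherwise. So we obtain the required signature.

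$\bullet$ Let $v$ be finite. We have $\det h^c=\Nm_{E_{0,v}/K_v}(c)\det h^1$. If some factor of $E_{0,v}$ does not contain $L_v$, then by local class field theory its norm group is not contained in $\Nm(L_v^*)$, and both isometry classes of forms occur. Otherwise $v\notin S_2$, so $h_v$ is hyperbolic. In this case $E_v\cong E_{0,v}\times E_{0,v}$, with $\sigma$ exchanging the factors. Each factor is totally isotropic for $h^c$, which is therefore hyperbolic too.

By Theorem \ref{hasse}, we can now regard $(E,\sigma)$ as a maximal subfield of $(A,\tau)$.

\smallskip
\textit{The unit.} Write $L=K(\sqrt{-\eta})$ with $\eta$ totally positive, and consider
$$F'=F(\sqrt{-\eta\delta})\subset E.$$
This is a quadratic extension of $F$, on which $\sigma$ induces the non-trivial automorphism. It has two real places above $w_0$, and one complex place above each other real place of $F$. So its unit rank exceeds that of $F$ by one, and there is a unit $u\in F'$ of infinite order with $u\sigma(u)=1$. Since $u\neq\pm1$, its values at the two real places are $\mu^{\pm1}$ with $|\mu|>1$. Replacing $u$ by its square, we get $\mu>1$.

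As $F'$ has a real place, it does not contain $L$, and hence $E=F'\otimes_KL$. The reduced characteristic polynomial of $u$ in $A$ is thus its characteristic polynomial for the extension $F'/K$. It follows that $\Nrd(u)=\Nm_{F/K}(u\sigma(u))=1$, and that $\mu$ is an eigenvalue of $u$ at $v_0$. So $u$ is axial.
\end{proof}

\subsection{The case of a matrix algebra}
Suppose now that $A$ is not a division algebra. Then $A\cong\Mat_m(D)$, with $D$ a division algebra and $m\geq 2$. The involution $\tau$ is the adjunction of a Hermitian form on $D^m$, relative to some involution of $D$, and this form has an orthogonal basis \cite[Chapters 7 and 8]{Sch}. The projections on the lines of this basis are idempotents $\pi_1,\dots,\pi_m\in A$ fixed by $\tau$.

At the place $v_0$, their images form an orthogonal decomposition of $\C^d$. We number them so that the image of $\pi_1$ contains a vector of negative square, and put $\pi=\pi_1+\pi_2$. Then $(\pi A\pi,\tau)$ is an admissible pair, of even degree since $\pi A\pi\cong\Mat_2(D)$. By Lemma \ref{even}, it contains an axial element $u$, and $u+(1-\pi)$ is axial in $A$.

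Together with Lemma \ref{even} and Fact \ref{power}, this completes the proof of Theorem \ref{arithmetic}. \qed

\section{Suspensions, proof of Theorem \ref{prescribe}.}\label{suspension}

Changing the sign of the metric if necessary, we assume $p\geq q$, so that $p\geq 2$. Put $m=p+q-1$.

\subsection{The manifold}

\begin{fact}\label{matrix}
There are a matrix $B\in\GL(m,\Z)$ and a $B$-invariant splitting $\R^m=\R e\oplus F^-\oplus F^+$ such that $Be=\lambda e$ with $\lambda>1$, $\dim F^-=p-1$, $\dim F^+=q-1$, and the eigenvalues of $B$ have modulus $<1$ on $F^-$ and $>1$ on $F^+$.
\end{fact}

\begin{proof}
For $r\geq 2$, the polynomial $X^r-X^{r-1}-\dots-1$ has a simple root in $]1,2[$, and its other roots have modulus $<1$ \cite{Bra}. Let $B_r$ be its companion matrix. If $q=1$, take $B=B_p$. If $q\geq 2$ and $p\geq 3$, take $B=B_{p-1}\oplus B_q^{-1}$. If $p=q=2$, take the inverse of the companion matrix of $X^3-2X^2-X+1$, a polynomial with one root in each of $]-1,0[$, $]0,1[$ and $]2,3[$.
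\end{proof}

A rational eigenvalue of an element of $\GL(m,\Z)$ equals $\pm1$. Therefore
\begin{equation}\label{irrational}
\R e\cap\Q^m=\{0\}.
\end{equation}
Let $M$ be the quotient of $\R\times\T^m$ by $(t,z)\mapsto(t-1,Bz)$. Put $a=\log\lambda$ and $F=F^-\oplus F^+$, and use local coordinates $z=ve+x$, with $v\in\R$ and $x=x^-+x^+\in F$. The forms $dt$ and $e^{at}dv$, and the vector fields
$$T=\frac{\partial}{\partial t},\qquad V=e^{-at}\frac{\partial}{\partial v},$$
are well defined on $M$. The points of $\Q^m/\Z^m$ give infinitely many periodic orbits of $T$.

\subsection{The metrics}
Fix a Euclidean norm on $F$, put $\chi(s)=\exp(-e^s)$, and define quadratic forms on $F$ by
$$k^-_t(x)=\sum_{j\in\Z}\chi(t-j)\,|B^jx^-|^2,\qquad k^+_t(x)=\sum_{j\in\Z}\chi(j-t)\,|B^jx^+|^2.$$
Both series converge locally uniformly for complex $t$ with $|\operatorname{Im}t|<1$, so they are analytic in $t$. They satisfy $k^\pm_{t-1}(Bx)=k^\pm_t(x)$. Put
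$$h_t=k_t^--k_t^+,\qquad k_t=k_t^-+k_t^+.$$
The form $k_t$ is positive definite, and $h_t$ has signature $(p-1,q-1)$. Since $\chi'<0$, the derivative $h_t'=\partial h_t/\partial t$ is \textit{negative definite}.

For any smooth function $H$ on $M$, the formula
$$g_H=2e^{at}\,dt\,dv+h_t(dx)+H\,dt^2$$
defines a metric of signature $(p,q)$ on $M$, which is analytic if $H$ is. Put
$$\mu_H=2a-VH.$$
The Euler--Lagrange equations for $v$, $x$ and $t$ are
\begin{align}
\ddot t&=-\tfrac12\,\mu_H\,\dot t^{\,2},\label{ev}\\
\frac{d}{ds}\,h_t(\dot x,\cdot)&=\tfrac12\,\dot t^{\,2}\,d_xH,\label{ex}\\
\frac{d}{ds}\big(e^{at}\dot v+H\dot t\,\big)&=a\,e^{at}\,\dot t\,\dot v+\tfrac12\,h'_t(\dot x)+\tfrac12\,(TH)\,\dot t^{\,2}.\label{et}
\end{align}

\begin{lemma}\label{monotone}
If $\mu_H\geq 0$, then every closed geodesic of $g_H$ is contained in $\{\mu_H=0\}$.
\end{lemma}

\begin{proof}
Let $c$ be a closed geodesic. The function $\dot t=dt(\dot c)$ is periodic, and non-increasing by \eqref{ev}, so it is constant. If this constant is not zero, then \eqref{ev} shows that $\mu_H$ vanishes along $c$.

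Suppose that $\dot t=0$. The function $g_H(T,\dot c)=e^{at}\dot v$ is periodic, and by \eqref{et} its derivative is $\frac12h_t'(\dot x)\leq 0$. Hence $\dot x=0$ and $\dot v$ is constant. So $c$ runs at constant speed along a line of direction $e$ in a fiber $\T^m$. By \eqref{irrational}, it cannot be closed.
\end{proof}

\begin{lemma}\label{conditions}
Let $\Lambda$ be the union of distinct periodic orbits $\Lambda_1,\dots,\Lambda_N$ of $T$, and let $\varepsilon_1,\dots,\varepsilon_N\in\{-1,0,1\}$. Assume that
\begin{enumerate}
\item[a)] $H=\varepsilon_i$ and $d_xH=0$ along $\Lambda_i$, for each $i$,
\item[b)] $\mu_H=0$ on $\Lambda$, and $\mu_H>0$ on $M\setminus\Lambda$.
\end{enumerate}
Then the closed geodesics of $g_H$ are exactly the $\Lambda_i$, and $g_H(T,T)=\varepsilon_i$ along $\Lambda_i$.
\end{lemma}

\begin{proof}
Parametrize $\Lambda_i$ by the flow of $T$, so that $\dot t=1$, $\dot v=0$ and $\dot x=0$. Along this curve, $\mu_H$, $d_xH$ and $TH$ vanish, and $H$ is constant. So \eqref{ev}, \eqref{ex} and \eqref{et} hold. There is no other closed geodesic by Lemma \ref{monotone}.
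\end{proof}

\subsection{A smooth solution}\label{smooth}
Let $N=N_-+N_0+N_+$. Choose $N$ periodic orbits of $T$ given by rational points, and assign to them the signs $\varepsilon_i$ required by the theorem. Their union $\Lambda$ is the image of $\R\times P$, where $P\subset\Q^m/\Z^m$ is a finite $B$-invariant set. We will build $H$ in a tube around $\Lambda$ which is long in the direction of $V$ and thin in the other directions.

\smallskip
\textit{The profile along $V$.} The function $w\mapsto\varepsilon_i+2awe^{-w^2}$ is bounded. Its derivative $2a(1-2w^2)e^{-w^2}$ equals $2a$ at $0$, is smaller elsewhere, and is negative for $|w|\geq 1$. Let $\kappa:\R\to[0,1]$ be smooth, equal to $1$ on $[-\frac12,\frac12]$, and supported in $]-1,1[$. For $R\geq 2$, put
$$\psi_i(w)=\kappa(w/R)\,\big(\varepsilon_i+2awe^{-w^2}\big).$$
For $|w|\geq R/2$, we have $\psi_i'(w)\leq C/R$, with $C$ independent of $R$. So we can fix $R$ such that, for all $i$,
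$$\psi_i(0)=\varepsilon_i,\qquad \psi_i'(0)=2a,\qquad \psi_i'(w)<2a\ \text{ for } w\neq0.$$

\smallskip
\textit{The tube.} Let $\mathcal N$ be the quotient of $\R\times P\times\R\times F$ by $(t,z,w,x)\mapsto(t-1,Bz,w,Bx)$. The formula
$$\Psi(t,z,w,x)=\big(t,\ z+\lambda^{-t}w\,e+x\big)$$
defines an analytic local diffeomorphism $\Psi:\mathcal N\to M$, which sends $\partial/\partial w$ to $V$. By \eqref{irrational}, $\Psi$ is injective on the compact set $\{|w|\leq R,\ x=0\}$. So it is injective on a neighbourhood of this set, and hence on $\{|w|\leq R,\ k_t(x)\leq\delta\}$ for some $\delta>0$. We identify this last set with its image. It is a disjoint union of tubes, one around each $\Lambda_i$.

Let $\beta:[0,\infty[\,\to[0,1]$ be smooth, non-increasing, supported in $[0,1[$, and such that $\beta(u)=1-u$ near $0$. Define
$$H=\beta\big(k_t(x)/\delta\big)\,\psi_i(w)$$
on the tube around $\Lambda_i$, and $H=0$ outside the tubes. This is a smooth function satisfying a). On the tube around $\Lambda_i$, we have
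$$VH=\beta\big(k_t(x)/\delta\big)\,\psi_i'(w)\leq 2a,$$
with equality exactly when $x=0$ and $w=0$. Outside the tubes, $\mu_H=2a$. So b) holds, and Lemma \ref{conditions} proves the theorem with a smooth metric.

\subsection{An analytic solution}
The function $H$ is analytic near $\Lambda$, where
$$\mu_H=2a\big(3w^2+k_t(x)/\delta\big)+\text{terms of order}\geq 4.$$
So, if $\varrho$ denotes the distance to $\Lambda$ for some Riemannian metric, there is $c_0>0$ such that $\mu_H\geq c_0\varrho^2$ on $M$.

By \cite{Car, Gra}, Cartan's theorems A and B hold for coherent sheaves on the real analytic manifold $M$, and analytic functions are $C^1$-dense among smooth ones. Let $\mathcal I$ be the analytic ideal sheaf of $\Lambda$. By theorem B, there is an analytic function $H_1$ on $M$ such that $H-H_1$ is a section of $\mathcal I^3$ near $\Lambda$. By theorem A and compactness, $\mathcal I^3$ is generated by finitely many global sections $f_1,\dots,f_l$. Using a partition of unity, we can write
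$$H=H_1+\sum_j u_jf_j$$
with smooth functions $u_j$.

Put $\widetilde H=H_1+\sum_j\tilde u_jf_j$, where $\tilde u_j$ is analytic and $\eta$-close to $u_j$ in the $C^1$ norm. We have $f_j=O(\varrho^3)$ and $df_j=O(\varrho^2)$. So $\widetilde H$ has the same $1$-jet as $H$ along $\Lambda$, and
$$|\mu_{\widetilde H}-\mu_H|\leq C'\eta\,\varrho^2,$$
with $C'$ independent of $\eta$. For $C'\eta<c_0$, the function $\widetilde H$ still satisfies a) and b). This completes the proof of Theorem \ref{prescribe}. \qed

\begin{remark}\label{incomplete}
Consider a periodic orbit of $T$ given by a rational point outside $P$. By \eqref{irrational}, it misses the tubes of \ref{smooth} when $\delta$ is small. Parametrized by $t=\frac1a\log s$, with $s>0$, it is then an incomplete lightlike geodesic of the smooth metric $g_H$. Its image is a circle, but its velocity is rescaled at each turn, so it is not a closed geodesic.
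\end{remark}

\end{document}
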